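\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sd}{\mathsf d}
\newcommand{\sS}{\mathsf S}
\newcommand{\sE}{\mathsf E}
\newcommand{\GL}{\mathfrak L_\lambda}
\newcommand{\Sl}{|\partial\phi|}
\newcommand{\Dom}{\mathrm{Dom}(\phi)}
\newcommand{\Dp}{\mathrm D^+}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Evolution Variational Inequalities in metric spaces:\\
short proofs of the identification and approximation theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muratori and Savar\'e proved that the existence of an EVI gradient flow in a metric space has two consequences:
\begin{itemize}
\item[$-$] every curve of maximal slope is a trajectory of the flow;
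\item[$-$] the Minimizing Movement scheme, possibly relaxed by Ekeland's principle, converges to the flow with order $1/2$.
\end{itemize}
We prove both theorems, with the same hypotheses and constants, from three elementary lemmas that need no regularity theory for EVI solutions. The same lemmas give a short proof of their theorem on the structure of solutions. The argument also yields an a posteriori bound for arbitrary curves and, for data of finite energy, improves the error $\tau^{1/4}$ to $\sqrt{\tau|\log\tau|}$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper looks for a direct route from the Evolution Variational Inequalities (EVI) to the main theorems of \textsc{Muratori and Savar\'e} \cite{MS}.

For a convex and lower semicontinuous functional $\phi$ on a Hilbert space, the evolution $u'\in-\partial\phi(u)$ is classical \cite{Brezis}. Three of its descriptions make sense in any metric space $(X,\sd)$, see \cite{AGS}. The first, due to \textsc{De Giorgi} and his school, is the Energy-Dissipation Inequality
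\begin{equation}\label{EDI}
\frac12\int_0^t\big(|\dot v_r|^2+\Sl^2(v_r)\big)\,dr+\phi(v_t)\le\phi(v_0)<\infty\quad\text{for every }t>0.\tag{EDI}
\end{equation}
The second is the Minimizing Movement (or JKO) scheme, in which $U^k$ minimizes $\phi+\frac1{2\tau}\sd^2(U^{k-1},\cdot)$. The third is the system of inequalities
\begin{equation}\label{EVI}
\tfrac12\Dp\sd^2(u_t,y)+\tfrac\lambda2\sd^2(u_t,y)\le\phi(y)-\phi(u_t)\quad\text{for every }t>0,\ y\in\Dom,\tag{EVI$_\lambda$}
\end{equation}
where $\Dp$ is the upper right derivative in time.

Suppose that \eqref{EVI} generates a flow $\sS_t$. It is shown in \cite{MS} that \eqref{EDI} then forces $v_t=\sS_tv_0$. It is also shown that, under a length condition, the scheme converges; for $\lambda=0$ the estimate is
\begin{equation}\label{CL}
\sd(\sS_tU^0,U^n)\le\frac t{\sqrt n}\,\Sl(U^0),\qquad\tau=t/n.
\end{equation}
Both results rest on a one-step estimate, which for $\lambda=0$ reads
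\begin{equation}\label{onestep0}
\sd^2(\sS_\tau x,y)\le\sd^2(x,y)+2\tau\big(\phi(y)-\phi(x)\big)+\tau^2\Sl^2(x).
\end{equation}
In \cite{MS} this estimate comes at the end of a long development, after the integral characterizations of \eqref{EVI}, the Lipschitz regularity of solutions and the energy identity. We show that it can be proved at the very beginning. The only calculus needed is the integration of an inequality $\Dp f\le\psi$ between continuous functions.

\subsection*{Plan of the paper and main results}

\textbf{Section \ref{sec:prel}} fixes the notation. In \textbf{Section \ref{sec:basic}} a last-time argument shows that the energy decreases along solutions, which makes the integral theory of \cite[Theorem 3.3]{MS} unnecessary. A comparison with the initial point then identifies speed and slope, and \eqref{onestep0} follows. In \textbf{Section \ref{sec:structure}} we deduce the rest of the structure theorem \cite[Theorem 3.5]{MS}. \emph{That subsection is not used in the identification of EDI curves or in the error estimates.}

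\textbf{Section \ref{sec:EDI}} proves \cite[Theorem 4.2]{MS} in a quantitative form. The approximation of integrals by Riemann sums along a subsequence, used in \cite{MS}, is replaced by the fact that a function is somewhere not larger than its mean.

\textbf{Section \ref{sec:MM}} proves the results on the scheme \cite[Theorems 5.5, 5.9, Corollaries 5.6, 5.7]{MS}. For data of finite energy, one weighted Cauchy--Schwarz inequality replaces the discrete stability theory of \cite[Proposition 5.8]{MS} and gives a better rate.

No result of \cite{MS} is used. Besides basic real analysis we quote only the existence of the metric derivative and, for the solvability of the relaxed scheme, Ekeland's principle.

Several ingredients are borrowed. The one-step estimate, its propagation by contraction, the local error inequality \eqref{local} and the relaxed scheme are due to \cite{MS}. So is the derivation of contraction from \eqref{int}, and the routine parts of Section \ref{sec:structure} follow the same source. Testing \eqref{EVI} at a point of the trajectory to compare speed and slope is a known device, see \cite{AG}. Regularizing intermediate points by the flow is the idea of \textsc{Daneri and Savar\'e} \cite{DS}. Averaging over shifted grids and using time weights for nonsmooth data are classical techniques, and a posteriori bounds by energy residuals are known in Hilbert spaces \cite{NSV}. Among recent works, \cite{MS2} builds on the results of \cite{MS}, and \textsc{Laschos} \cite[Theorem 8.6]{Las} obtains the rate $\tau^{1/4}$ for finite-energy data by restarting the scheme from an iterate of small slope. We have not seen the bounds \eqref{apost} and \eqref{logerr} in this generality elsewhere.

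\section{Preliminaries}\label{sec:prel}

Throughout, $(X,\sd)$ is a metric space, not necessarily complete, $\lambda\in\mathbb R$, and $\phi:X\to(-\infty,+\infty]$ is lower semicontinuous (l.s.c.) with nonempty domain $\Dom$. We put
\[
\sE_\lambda(t):=\int_0^te^{\lambda r}\,dr,\qquad\text{so that}\quad\lambda\sE_\lambda(t)=e^{\lambda t}-1,\quad e^{-\lambda t}\sE_\lambda(t)=\sE_{-\lambda}(t).
\]
To \emph{integrate} a Dini inequality means to apply Lemma \ref{le:dini}.

A curve $v$ is in $\mathrm{AC}^2([a,b];X)$ if $\sd(v_s,v_t)\le\int_s^tf$ for some $f\in L^2(a,b)$ and all $s<t$. Its metric derivative $|\dot v_t|:=\lim_{h\to0}\sd(v_{t+h},v_t)/|h|$ then exists a.e.\ and is the least such $f$ \cite[Theorem 1.1.2]{AGS}.

\begin{definition}[Slopes]
For $x\in\Dom$ the metric slope is
\[
\Sl(x):=\limsup_{y\to x}\frac{(\phi(x)-\phi(y))^+}{\sd(x,y)}
\]
(zero if $x$ is isolated), and the global slope $\GL(x)$ is the least $L\in[0,+\infty]$ such that
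\begin{equation}\label{global}
\phi(x)-\phi(y)\le L\,\sd(x,y)-\tfrac\lambda2\sd^2(x,y)\quad\text{for every }y\in X.
\end{equation}
Both are $+\infty$ outside $\Dom$. We write $\Sl_\ell$ for the metric slope with respect to the length distance $\sd_\ell\ge\sd$, the infimum of the lengths of absolutely continuous connecting curves.
\end{definition}

Clearly $\Sl_\ell\le\Sl\le\GL$. Passing to the limit in \eqref{global} shows that $\GL$ is l.s.c. For $x\in\Dom$ and $\sigma>0$, the gap between $\phi$ and its Moreau--Yosida regularization $\phi_\sigma$ is
\begin{equation}\label{omega}
\omega_\sigma(x):=\phi(x)-\phi_\sigma(x)=\sup_{y\in X}\Big\{\phi(x)-\phi(y)-\frac{\sd^2(x,y)}{2\sigma}\Big\}\in[0,+\infty].
\end{equation}
It is nondecreasing in $\sigma$.

A set $A\subset X$ is an \emph{approximate length subset} if for all $x,y\in A$ and $\eps>0$ some $z\in A$ lies within $\frac12\sd(x,y)+\eps$ of both $x$ and $y$. This is equivalent to the definition in \cite{MS}.

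\section{Solutions of the Evolution Variational Inequalities}

\begin{definition}[Solutions and flows]
A \emph{solution} is a continuous curve $u:[0,\infty)\to X$, with $u_t\in\Dom$ for $t>0$, that satisfies \eqref{EVI}. An \emph{EVI$_\lambda$-flow} in $D\subset\overline{\Dom}$ is a semigroup $\sS_t:D\to D$ such that, for each $x\in D$, the curve $t\mapsto\sS_tx$ is a solution starting from $x$.
\end{definition}

Time shifts of solutions are solutions, and \eqref{EVI} remains true when $\lambda$ is decreased. It can be rewritten as
\begin{equation}\label{exp}
\Dp\big(e^{\lambda t}\sd^2(u_t,y)\big)\le2e^{\lambda t}\big(\phi(y)-\phi(u_t)\big).
\end{equation}

\subsection{Three basic lemmas}\label{sec:basic}

\begin{lemma}[Monotonicity and contraction]\label{le:mono}
Let $u,v$ be solutions. Then $t\mapsto\phi(u_t)$ is nonincreasing and right continuous in $[0,\infty)$, and for $t\ge0$, $h>0$, $y\in\Dom$
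\begin{gather}
e^{\lambda h}\sd^2(u_{t+h},y)\le\sd^2(u_t,y)+2\sE_\lambda(h)\big(\phi(y)-\phi(u_{t+h})\big),\label{int}\\
\sd(u_{t+h},v_{t+h})\le e^{-\lambda h}\sd(u_t,v_t).\label{contr}
\end{gather}
In particular, a solution is determined by its initial value.
\end{lemma}

\begin{proof}
Suppose that $\phi(u_s)<\phi(u_t)$ for some $s<t$. By lower semicontinuity there is a last time $a\in[s,t)$ with $\phi(u_a)\le\phi(u_s)$. For $y=u_a$ the right-hand side of \eqref{exp} is negative on $(a,t)$. Integration gives $u_t=u_a$, which is absurd. So $\phi\circ u$ is nonincreasing, and right continuous because it is l.s.c.

On $(t,t+h)$ we may therefore replace the energy in \eqref{exp} by its final value $\phi(u_{t+h})$. Integration gives \eqref{int}.

For $t>0$, apply \eqref{int} to $u$ with $y=v_{t+h}$, and then to $v$ with $y=u_t$:
\[
e^{2\lambda h}\sd^2(u_{t+h},v_{t+h})\le\sd^2(u_t,v_t)+2\sE_\lambda(h)\Big[e^{\lambda h}\big(\phi(v_{t+h})-\phi(u_{t+h})\big)+\phi(u_t)-\phi(v_{t+h})\Big].
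\]
The square bracket tends to $0$ as $h\downarrow0$. Hence $\Dp\big(e^{2\lambda t}\sd^2(u_t,v_t)\big)\le0$, and \eqref{contr} follows.
\end{proof}

\begin{lemma}[Speed equals slope]\label{le:speed}
For every solution $u$ and every $t\ge0$,
\begin{gather}
\lim_{h\downarrow0}\frac{\sd(u_{t+h},u_t)}h=\Sl(u_t)=\GL(u_t)\in[0,+\infty],\label{speed}\\
\sd(u_{t+h},u_t)\le\sE_{-\lambda}(h)\,\Sl(u_t)\quad\text{for every }h>0.\label{displ}
\end{gather}
\end{lemma}

\begin{proof}
We may take $t=0$. Put $x:=u_0$ and $r(h):=\sd(u_h,x)$.

If $\Sl(x)<L<\infty$, the inequality in \eqref{global} holds for $y$ near $x$. Testing \eqref{EVI} at $x$ thus gives $\frac12\Dp r^2\le Lr$ for small times, that is, $\Dp r\le L$ wherever $r>0$. Integrating from the last zero of $r$ before $h$, we get $r(h)\le Lh$ for small $h$. Hence $\limsup_{h\downarrow0}r(h)/h\le\Sl(x)$.

Conversely, inserting $\sd^2(u_h,y)\ge\sd^2(x,y)-2r(h)\sd(x,y)$ in \eqref{int} yields
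\[
\phi(u_h)-\phi(y)\le\frac{r(h)}{\sE_{-\lambda}(h)}\,\sd(x,y)-\frac\lambda2\sd^2(x,y).
\]
Letting $h\downarrow0$ we find $\GL(x)\le\liminf_{h\downarrow0}r(h)/h$. Since $\Sl\le\GL$, this proves \eqref{speed}.

Finally, $r(s+h)-r(s)\le e^{-\lambda s}r(h)$ by \eqref{contr}. So $\Dp r(s)\le e^{-\lambda s}\Sl(x)$, which integrates to \eqref{displ}.
\end{proof}

\begin{lemma}[One-step estimate]\label{le:onestep}
Let $\lambda\le0$ and let $u$ be a solution with $L:=\Sl(u_0)<\infty$. For $t\ge0$ and $y\in\Dom$,
\begin{equation}\label{onestep}
e^{2\lambda t}\sd^2(u_t,y)\le\sd^2(u_0,y)+2\sE_{2\lambda}(t)\big(\phi(y)-\phi(u_0)\big)+t^2L^2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{speed}, \eqref{global} and \eqref{displ},
\[
\phi(u_0)-\phi(u_s)\le L^2\big(\sE_{-\lambda}(s)-\tfrac\lambda2\sE_{-\lambda}(s)^2\big)=L^2\sE_{-2\lambda}(s)\le L^2se^{-2\lambda s}.
\]
As $2\lambda\le\lambda$, we may use \eqref{exp} with $2\lambda$ in place of $\lambda$. We obtain
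\[
\Dp\big(e^{2\lambda s}\sd^2(u_s,y)\big)\le2e^{2\lambda s}\big(\phi(y)-\phi(u_0)\big)+2L^2s,
\]
and it remains to integrate.
\end{proof}

Sections \ref{sec:EDI} and \ref{sec:MM} use this estimate in the following form. Let $\sS$ be an EVI$_\lambda$-flow in $D$ with $\lambda\le0$, let $\tau>0$, and let $x_0,\dots,x_n\in D\cap\Dom$. Put
\[
d_k:=\sd(x_{k-1},x_k),\qquad\rho_k:=e^{\lambda\tau}\sd(\sS_\tau x_{k-1},x_k),\qquad c_\tau:=\sE_{2\lambda}(\tau)/\tau\in[1+\lambda\tau,1].
\]
Then \eqref{onestep} reads
\begin{equation}\label{rho}
\rho_k^2\le d_k^2+2c_\tau\tau\big(\phi(x_k)-\phi(x_{k-1})\big)+\tau^2\Sl^2(x_{k-1}).
\end{equation}
The triangle inequality through the points $\sS_{(n-k)\tau}x_k$ and \eqref{contr} give
\begin{equation}\label{fan}
\sd(\sS_{(n-j)\tau}x_j,x_n)\le\sum_{k=j+1}^ne^{-\lambda(n-k+1)\tau}\rho_k\qquad(0\le j\le n).
\end{equation}

\subsection{The remaining structural properties}\label{sec:structure}

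The next theorem and the three lemmas above contain all the assertions of \cite[Theorem 3.5]{MS}.

\begin{theorem}[Structure of solutions]\label{thm:structure}
Let $\lambda\in\mathbb R$, let $u$ be a solution, and put $g_t:=\Sl(u_t)$.
\begin{description}
\item[Regularity.] In $(0,\infty)$ the curve $u$ is locally Lipschitz and $g$ is finite. The map $e^{\lambda t}g_t$ is nonincreasing and right continuous in $[0,\infty)$; in particular the left limit $g_{t-}$ equals $g_t$ outside an at most countable set $\mathcal C$. The map $\phi\circ u$ is convex if $\lambda\ge0$, and locally semiconvex in $(0,\infty)$ otherwise.

\item[Energy identity.] The one-sided derivatives exist and satisfy, in $[0,+\infty]$,
\begin{align*}
-\tfrac d{dt}\phi(u_{t+})&=|\dot u_{t+}|^2=g_t^2=\Sl_\ell^2(u_t)=\GL^2(u_t)&&(t\ge0),\\
-\tfrac d{dt}\phi(u_{t-})&=|\dot u_{t-}|^2=g_{t-}^2&&(t>0).
\end{align*}

\item[A priori estimates.] For $t>0$ and $y\in\Dom$,
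\begin{gather}
e^{\lambda t}\sd^2(u_t,y)+2\sE_\lambda(t)\big(\phi(u_t)-\phi(y)\big)+\sE_\lambda(t)^2g_t^2\le\sd^2(u_0,y),\label{ap1}\\
g_t^2\le\frac{\GL^2(y)}{2e^{\lambda t}-1}+\frac{\sd^2(u_0,y)}{\sE_\lambda(t)^2}\quad\text{if }2e^{\lambda t}>1.\label{ap2}
\end{gather}

\item[Short times.] For each $o\in X$, the function $\phi-\frac\lambda2\sd^2(\cdot,o)$ is bounded below by an affine function of $\sd(\cdot,o)$. If $u_0,y\in\Dom$, then
\begin{equation}\label{short}
\frac{e^{\lambda t}}2\sd^2(u_t,y)-\frac12\sd^2(u_0,y)\le\sE_\lambda(t)\big(\phi(y)-\phi(u_0)\big)+2e^{-\lambda t}\!\int_0^te^{2\lambda s}\omega_{\sE_\lambda(s)}(u_0)\,ds.
\end{equation}

\item[Long times.] If $\lambda>0$ and the sublevels of $\phi$ are complete, then $\phi$ has a unique minimizer $\bar u$, and $\psi_t:=\phi(u_t)-\phi(\bar u)$ satisfies
\begin{equation}\label{long1}
\tfrac\lambda2\sd^2(u_t,\bar u)\le\psi_t\le\tfrac1{2\lambda}g_t^2,\qquad\psi_{t+h}\le e^{-2\lambda h}\psi_t.
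\end{equation}
In this case, and also if $\lambda=0$ and $\bar u$ is any minimizer, for $t\ge0$ and $h>0$
\begin{equation}\label{long2}
\sd(u_{t+h},\bar u)\le e^{-\lambda h}\sd(u_t,\bar u),\qquad\psi_{t+h}\le\frac{\sd^2(u_t,\bar u)}{2\sE_\lambda(h)},\qquad g_{t+h}\le\frac{\sd(u_t,\bar u)}{\sE_\lambda(h)}.
\end{equation}
If $\lambda=0$ and the sublevels are compact, $u_t$ converges to a minimizer.

\item[Stability.] Let $u^j$ be solutions with $u_0^j\to u_0$ and slopes $g^j$. Then $u^j\to u$, $\phi\circ u^j\to\phi\circ u$ and $g^j\to g$, uniformly on compact subsets of $[0,\infty)$, $(0,\infty)$ and $(0,\infty)\setminus\mathcal C$ respectively. Moreover
\begin{equation}\label{stab}
g_t\le\liminf_jg^j_{t_j}\le\limsup_jg^j_{t_j}\le g_{t-}\quad\text{whenever }t_j\to t>0.
\end{equation}
\end{description}
\end{theorem}

\begin{proof}
\emph{Regularity and energy identity.} By \eqref{int} with $y=u_t$,
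\[
\sd^2(u_{t+h},u_t)\le2\sE_{-\lambda}(h)\big(\phi(u_t)-\phi(u_{t+h})\big).
\]
So \eqref{speed} shows that $g_t<\infty$ wherever the monotone function $\phi\circ u$ is differentiable, hence almost everywhere. By \eqref{contr} and \eqref{speed}, $e^{\lambda t}g_t$ is nonincreasing. It is therefore locally bounded in $(0,\infty)$, and it is right continuous because $\GL$ is l.s.c. Now \eqref{displ} and \eqref{global} show that $u$ and $\phi\circ u$ are locally Lipschitz in $(0,\infty)$.

Suppose that $a:=-(\phi\circ u)'(t)$ exists. Then $a\le g_t^2$ by \eqref{global} and \eqref{speed}. Integrating \eqref{exp} with $y=u_t$ gives $e^{\lambda h}\sd^2(u_{t+h},u_t)\le ah^2+o(h^2)$, whence $g_t^2\le a$. Consequently
\begin{equation}\label{EI}
\phi(u_s)-\phi(u_t)=\int_s^tg_r^2\,dr,\qquad\sd(u_s,u_t)\le\int_s^tg_r\,dr\qquad(0\le s<t),
\end{equation}
the case $s=0$ following by right continuity. This gives the one-sided derivatives of $\phi\circ u$. It also gives the convexity claims, since $g_t^2-g_s^2\le(e^{-2\lambda(t-s)}-1)g_s^2$ for $0<s<t$.

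The left speed equals $g_{t-}$ by the second part of \eqref{EI} and the bound $\int_{t-h}^tg^2\le g_{t-h}\,\sd(u_{t-h},u_t)+O(h^2)$, which comes from \eqref{global}. Finally, if $u_t\in\Dom$ and $g_t>0$ (the other cases are trivial), then
\[
\frac{\phi(u_t)-\phi(u_{t+h})}{\sd_\ell(u_t,u_{t+h})}\ge\frac{\int_t^{t+h}g^2}{\int_t^{t+h}g}\ge\frac1h\int_t^{t+h}g\longrightarrow g_t,
\]
so $\Sl_\ell(u_t)=g_t$.

\emph{A priori estimates.} By \eqref{EI} and the monotonicity of $e^{\lambda t}g_t$,
\begin{equation}\label{drop}
\phi(u_s)-\phi(u_t)\ge\sE_{2\lambda}(t-s)\,g_t^2\qquad(0<s<t).
\end{equation}
Insert this in \eqref{exp} at time $s$ and integrate. Since $2\int_0^te^{\lambda s}\sE_{2\lambda}(t-s)\,ds=\sE_\lambda(t)^2$, we get \eqref{ap1}. With $\delta:=\sd(u_t,y)$, \eqref{ap1} and \eqref{global} at $y$ give
\[
\sE_\lambda(t)^2g_t^2\le\sd^2(u_0,y)+2\sE_\lambda(t)\GL(y)\,\delta-(2e^{\lambda t}-1)\delta^2.
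\]
Maximizing over $\delta$ yields \eqref{ap2}.

\emph{Short times.} The lower bound follows from \eqref{global} at $u_1$ and the triangle inequality. Put $f(t):=\phi(u_0)-\phi(u_t)$ and $F(t):=\int_0^te^{\lambda s}f(s)\,ds$. By \eqref{EI}, Cauchy--Schwarz and integration by parts,
\[
\sd^2(u_t,u_0)\le\sE_{-\lambda}(t)\int_0^te^{\lambda s}f'(s)\,ds=\sE_\lambda(t)\big(f(t)-\lambda e^{-\lambda t}F(t)\big).
\]
Thus \eqref{omega} gives $f\le\omega_{\sE_\lambda(t)}(u_0)+\frac12(f-\lambda e^{-\lambda t}F)$, that is, $(e^{\lambda t}F)'\le2e^{2\lambda t}\omega_{\sE_\lambda(t)}(u_0)$. So $F(t)$ is at most the last term of \eqref{short}, and \eqref{short} is obtained by integrating \eqref{exp}.

\emph{Long times.} If $\lambda>0$, then $g$ decays exponentially. By \eqref{EI} and completeness $u_t$ has a limit $\bar u$, and $\GL(\bar u)=0$ by lower semicontinuity. This means that $\phi\ge\phi(\bar u)+\frac\lambda2\sd^2(\cdot,\bar u)$, so $\bar u$ is the only minimizer. Young's inequality in \eqref{global} gives $2\lambda\psi\le g^2=-\psi'$, which completes \eqref{long1}.

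In both cases of the statement the constant curve $\bar u$ is a solution, so \eqref{long2} follows from \eqref{contr} and \eqref{ap1}. If $\lambda=0$ and the sublevels are compact, a minimizer exists and $\psi_t\to0$. A cluster point of $u_t$ is then a minimizer, and it is the limit by the first inequality in \eqref{long2}.

\emph{Stability.} The curves converge by \eqref{contr}. By \eqref{ap2} with $y=u_1$ and monotonicity, the $g^j$ are uniformly bounded on compact subsets of $(0,\infty)$. Hence \eqref{global}, used at $u_t^j$ and at $u_t$, gives the convergence of the energies. The first inequality in \eqref{stab} is the lower semicontinuity of $\GL$. For the last one, write \eqref{drop} for $u^j$ on $[t_j-h,t_j]$, and let $j\to\infty$ and then $h\downarrow0$. Since $g$ is continuous at each point outside $\mathcal C$, \eqref{stab} implies the stated uniform convergence.
\end{proof}

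\section{Curves of maximal slope are trajectories of the flow}\label{sec:EDI}

From now on $\sS$ is an EVI$_\lambda$-flow in $D$ and $\lambda\le0$. A flow with $\lambda>0$ is covered by taking $\lambda=0$.

\begin{theorem}[A posteriori estimate and identification]\label{thm:EDI}
If $v\in\mathrm{AC}^2([0,T];X)$ takes values in $D$ and $v_0,v_T\in\Dom$, then
\begin{equation}\label{apost}
e^{2\lambda T}\sd^2(\sS_Tv_0,v_T)\le T\Big[\int_0^T\big(|\dot v_t|^2+\Sl^2(v_t)\big)\,dt+2\phi(v_T)-2\phi(v_0)\Big].
\end{equation}
In particular, every $v\in\mathrm{AC}^2_{\rm loc}([0,\infty);X)$ that takes values in $D$ and satisfies \eqref{EDI} coincides with $t\mapsto\sS_tv_0$.
\end{theorem}

\begin{proof}
The function $g(t):=\Sl(v_t)$ is l.s.c.\ by \eqref{speed}, and we may assume that $g\in L^2(0,T)$. Let $\tau:=T/n$. The function $s\mapsto\tau\sum_{k=0}^{n-1}g^2(s+k\tau)$ has mean value $\int_0^Tg^2$ on $(0,\tau)$. So there is $s\in(0,\tau)$ at which it does not exceed $\int_0^Tg^2$.

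Take $x_k:=v_{s+k\tau}$ for $k<n$ and $x_n:=v_T$. By Cauchy--Schwarz, $\sum_kd_k^2\le\tau\int_0^T|\dot v|^2$. Hence \eqref{fan} and \eqref{rho} give
\[
e^{2\lambda T}\sd^2(\sS_Tv_s,v_T)\le n\sum_{k=1}^n\rho_k^2\le T\Big[\int_0^T\big(|\dot v|^2+g^2\big)\,dt+2c_\tau\big(\phi(v_T)-\phi(v_s)\big)\Big].
\]
As $n\to\infty$ we have $s\to0$, $c_\tau\to1$, $\sS_Tv_s\to\sS_Tv_0$ and $\liminf\phi(v_s)\ge\phi(v_0)$. This proves \eqref{apost}. Under \eqref{EDI} its right-hand side is nonpositive for every $T$.
\end{proof}

Recall that a curve of maximal slope is an $\mathrm{AC}^2_{\rm loc}$ curve for which $\phi\circ v$ is locally absolutely continuous and $(\phi\circ v)'\le-\frac12|\dot v|^2-\frac12\Sl^2(v)$ a.e. Such a curve satisfies \eqref{EDI}. Conversely, by \eqref{speed} and \eqref{EI}, each trajectory starting in $\Dom$ is a curve of maximal slope. The three notions therefore agree in $D$. The variant with $\phi(v_0)=+\infty$ in \cite[Remark 4.3]{MS} follows by applying \eqref{apost} on $[s,T]$ and letting $s\downarrow0$.

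\section{Minimizing Movements and uniform error estimates}\label{sec:MM}

\begin{definition}[Relaxed scheme]
Let $\tau>0$ and $\eta\ge0$. A \emph{$(\tau,\eta)$-Minimizing Movement} is a sequence $(U^k)_{k\ge0}\subset\Dom$ such that, for $x=U^{k-1}$, $y=U^k$ and $\Phi:=\phi+\frac1{2\tau}\sd^2(x,\cdot)$,
\begin{equation}\label{scheme}
\Phi(y)\le\Phi(x),\qquad\Phi(y)\le\Phi(z)+\tfrac\eta2\sd(x,y)\,\sd(y,z)\quad\text{for every }z\in X.
\end{equation}
\end{definition}

For $\eta=0$ this is the usual scheme. Given any sequence $(U^k)$ and $t>0$, we write
\[
n:=\lceil t/\tau\rceil,\quad t_\tau:=n\tau,\quad\overline U(t):=U^n,\quad d_k:=\sd(U^{k-1},U^k),\quad g_k:=\Sl(U^k).
\]
Throughout the section we put
\[
\beta:=\eta-\lambda,\qquad\gamma:=2\eta-3\lambda,\qquad q:=1-\gamma\tau,\qquad\text{and assume}\quad4\gamma\tau\le1.
\]
Then $q\ge\frac34$, $\beta\tau\le\frac18$, $-\lambda\tau\le\frac1{12}$ and $e^{-2\lambda\tau}\le q^{-1}\le e^{2\gamma\tau}$.

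As in \cite{MS}, the error estimates hold for every sequence in $D\cap\Dom$ that satisfies, for some $\eps\ge0$ and all $k\ge1$,
\begin{equation}\label{disc}
\big(1-\tfrac{\eta\tau}2\big)^2\tau^2g_k^2\le d_k^2+\eps\tau,\qquad\big(1-\tfrac{\beta\tau}2\big)d_k^2\le\tau\big(\phi(U^{k-1})-\phi(U^k)\big)+\eps\tau.
\end{equation}

\begin{lemma}[Discrete dissipation]\label{le:disc}
If $D$ or $D\cap\Dom$ is an approximate length subset, every $(\tau,\eta)$-Minimizing Movement in $D$ satisfies \eqref{disc} with $\eps=0$.
\end{lemma}

The lemma applies when $D=\overline{\Dom}$ and $\Dom$ is an approximate length subset. It also applies when $\phi$ is approximately $\lambda$-convex in $D$ in the sense of \cite{MS}, since that property provides approximate midpoints in $D\cap\Dom$.

\begin{proof}
Let $x=U^{k-1}$, $y=U^k$ and $\delta=d_k$. By \eqref{scheme},
\begin{equation}\label{comp}
\phi(y)-\phi(z)\le\frac{\sd^2(x,z)-\delta^2}{2\tau}+\frac\eta2\,\delta\,\sd(y,z)\quad\text{for every }z\in X.
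\end{equation}
Using $\sd(x,z)\le\delta+\sd(y,z)$ and letting $z\to y$, we get $\tau g_k\le(1+\frac{\eta\tau}2)\delta$. This implies the first inequality.

Fix $\theta=2^{-j}$ with $j\ge1$, and let $h>0$. Start from $x$ and move $j$ times to an approximate midpoint between the current point and $y$. This produces $z_h\in D$ with
\[
\sd(z_h,x)\le(1-\theta)\delta+h^2,\qquad\sd(z_h,y)\le\theta\delta+h^2.
\]
Put $w_h:=\sS_hz_h$. Since $\sS_hx\to x$ and $\sS_hy\to y$, \eqref{contr} gives
\[
\sd(w_h,x)\le(1-\theta)\delta+o(1),\qquad\sd(w_h,y)\le\theta\delta+o(1)\qquad\text{as }h\downarrow0.
\]
The function $Q:=\theta\,\sd^2(\cdot,x)+(1-\theta)\sd^2(\cdot,y)$ is everywhere at least $\theta(1-\theta)\delta^2$, while $Q(z_h)\le\theta(1-\theta)\delta^2+O(h^2)$. Adding \eqref{int} tested at $x$ and at $y$, with weights $\theta$ and $1-\theta$, we thus obtain
\[
\phi(w_h)\le\theta\phi(x)+(1-\theta)\phi(y)-\tfrac\lambda2\theta(1-\theta)\delta^2+O(h).
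\]
Take $z=w_h$ in \eqref{comp}, let $h\downarrow0$ and divide by $\theta$:
\[
\phi(y)-\phi(x)+\tfrac\lambda2(1-\theta)\delta^2\le-\tfrac{2-\theta}{2\tau}\delta^2+\tfrac\eta2\delta^2.
\]
The second inequality follows as $\theta\downarrow0$.
\end{proof}

We now insert \eqref{disc} in \eqref{rho}, with $x_k=U^k$. Since
\[
2c_\tau\big(1-\tfrac{\beta\tau}2\big)-1\ge b:=1-(\eta-3\lambda)\tau\in(0,1],\qquad b\big(1-\tfrac{\eta\tau}2\big)^2\ge q,
\]
we find, whenever $g_{k-1}<\infty$,
\begin{equation}\label{local}
\rho_k^2\le\tau^2g_{k-1}^2-b\,d_k^2+2\eps\tau\le\tau^2\big(g_{k-1}^2-qg_k^2\big)+3\eps\tau.
\end{equation}
Put $G_k:=q^k\tau^2g_k^2$. If $g_j<\infty$, then \eqref{fan} and $e^{-2\lambda\tau}\le q^{-1}$ give
\begin{equation}\label{master}
\sd(\sS_{(n-j)\tau}U^j,U^n)\le q^{-n/2}\sum_{k=j}^{n-1}\big(G_k-G_{k+1}+3\eps\tau q^k\big)^{1/2},
\end{equation}
and all the radicands are nonnegative by \eqref{local}. Both error estimates come from applying the Cauchy--Schwarz inequality to this sum.

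\subsection{Initial data with finite slope}

\begin{theorem}[Error estimate of order $1/2$]\label{thm:half}
Let $(U^k)\subset D\cap\Dom$ satisfy \eqref{disc}, with $g_0<\infty$. For every $u_0\in D$ and $t>0$,
\[
\sd(\sS_tu_0,\overline U(t))\le e^{-\lambda t}\sd(u_0,U^0)+\big(\sqrt{\tau t_\tau}+t_\tau-t\big)e^{\gamma t_\tau}\Sl(U^0)+2\sqrt{\tfrac\eps\tau\,t_\tau\,\sE_{2\gamma}(t_\tau)}.
\]
Under the hypothesis of Lemma \ref{le:disc}, this holds with $\eps=0$ for $(\tau,\eta)$-Minimizing Movements in $D$.
\end{theorem}

\begin{proof}
By \eqref{master} with $j=0$ and Cauchy--Schwarz,
\[
\sd^2(\sS_{t_\tau}U^0,U^n)\le nq^{-n}\Big(G_0+3\eps\tau\sum_{k=0}^{n-1}q^k\Big)\le\tau t_\tau e^{2\gamma t_\tau}g_0^2+4n\eps\,\sE_{2\gamma}(t_\tau).
\]
Here we used $3\tau\sum_{i=1}^nq^{-i}\le4\tau\sum_{i=0}^{n-1}e^{2\gamma i\tau}\le4\sE_{2\gamma}(t_\tau)$. Moreover, by \eqref{contr} and \eqref{displ},
\[
\sd(\sS_tu_0,\sS_{t_\tau}U^0)\le e^{-\lambda t}\sd(u_0,U^0)+(t_\tau-t)e^{-\lambda t_\tau}g_0.
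\]
The triangle inequality concludes the proof.
\end{proof}

For $\lambda=\eta=\eps=0$, $u_0=U^0$ and $t=n\tau$ this is \eqref{CL}.

\subsection{Initial data with finite energy}

\begin{theorem}[Error estimate without a bound on the slope]\label{thm:log}
Let $(U^k)\subset D\cap\Dom$ satisfy \eqref{disc} with $\eps=0$. For every $u_0\in D$, $t>0$ and integer $m\ge1$,
\begin{equation}\label{logerr}
\sd(\sS_tu_0,\overline U(t))\le e^{-\lambda t}\sd(u_0,U^0)+5e^{\gamma t_\tau}\sqrt{\tau K\,\omega_{2m\tau}(U^0)},\qquad K:=1+\log m+\frac nm.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{contr} we may take $u_0=U^0$, and we may assume that $\omega:=\omega_{2m\tau}(U^0)$ is finite. Put $A:=\sum_{k=1}^md_k^2$, so that $\sd^2(U^0,U^m)\le mA$. By \eqref{disc} and \eqref{omega},
\[
\tfrac{15}{16}A\le\tau\big(\phi(U^0)-\phi(U^m)\big)\le\tau\omega+\tfrac14A,\qquad\text{whence}\quad A\le\tfrac32\tau\omega.
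\]

For $k\ge1$, \eqref{disc} gives $G_k\le d_k^2$, and \eqref{local} gives $G_{k+1}\le G_k$. The weights $w_k:=\min\{k,m\}$ therefore satisfy
\[
\sum_{k=1}^{n-1}w_k(G_k-G_{k+1})\le\sum_{k=1}^mG_k\le A,\qquad\sum_{k=1}^{n-1}\frac1{w_k}\le K.
\]
By \eqref{master} with $j=1$ and Cauchy--Schwarz with these weights,
\[
\sd(\sS_{(n-1)\tau}U^1,U^n)\le e^{\gamma t_\tau}\sqrt{KA}.
\]

It remains to treat the first step. Let $h:=t-(n-1)\tau\in(0,\tau]$ and $r:=\sd(\sS_hU^0,U^0)$. We have $\sE_{-\lambda}(h)\le e^{1/12}\tau\le\frac{10}9\tau$. So \eqref{int} tested at $U^0$ and \eqref{omega} yield
\[
r^2\le\tfrac{20}9\tau\big(\phi(U^0)-\phi(\sS_hU^0)\big)\le\tfrac{20}9\tau\omega+\tfrac59r^2,\qquad\text{whence}\quad r^2\le5\tau\omega.
\]
By \eqref{contr}, $\sd(\sS_tU^0,\sS_{(n-1)\tau}U^1)\le e^{\gamma t_\tau}(r+d_1)$, and $d_1\le\sqrt A$. Since $K\ge1$, the total error is at most $(\sqrt5+\sqrt6)e^{\gamma t_\tau}\sqrt{\tau K\omega}$, and $\sqrt5+\sqrt6<5$.
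\end{proof}

The estimate of \cite[Theorem 5.9]{MS} corresponds to $m$ of order $\sqrt n$.

\begin{corollary}[The estimate of order $1/4$]
Under the hypotheses of Theorem \ref{thm:log}, with $\sigma:=\sE_{\lambda-\eta}(3\sqrt{\tau t_\tau})$,
\[
\sd(\sS_tu_0,\overline U(t))\le e^{-\lambda t}\sd(u_0,U^0)+10\sqrt[4]{\tau t_\tau}\;e^{2\gamma t_\tau}\sqrt{\phi(U^0)-\phi_\sigma(U^0)}.
\]
\end{corollary}

\begin{proof}
With $s:=3\tau\sqrt n$ we have $2\tau<s/(1+\beta s)\le\sigma\le s$. Choose $m:=\lfloor\sigma/(2\tau)\rfloor$. Then $2m\tau\le\sigma\le4m\tau$ and
\[
K\le m+\frac{4t_\tau}\sigma\le\tfrac32\sqrt n+\tfrac43\sqrt n+4\beta t_\tau\le4\sqrt n\,e^{2\gamma t_\tau}.
\]
Insert this in \eqref{logerr} and note that $\tau\sqrt n=\sqrt{\tau t_\tau}$.
\end{proof}

Taking $m$ of order $1/\tau$ gives a better rate.

\begin{corollary}[Convergence and existence of Minimizing Movements]
Let $D=\overline{\Dom}$, let $\Dom$ be an approximate length subset, and fix $u_0\in\Dom$, $\eta\ge0$ and $T>0$. The $(\tau,\eta)$-Minimizing Movements starting from $u_0$ satisfy
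\[
\sup_{0<t\le T}\sd(\sS_tu_0,\overline U(t))=O\big(\sqrt{\tau|\log\tau|}\big)\quad\text{as }\tau\downarrow0.
\]
If the sublevels of $\phi$ are complete and $\eta>0$, such sequences exist for all small $\tau$. For complete sublevels, $t\mapsto\sS_tu_0$ is thus a limit of the scheme and the only limit along any sequence $\tau\downarrow0$; that is, it is the unique Minimizing Movement and the unique Generalized Minimizing Movement from $u_0$.
\end{corollary}

\begin{proof}
Put $\sigma:=\sE_\lambda(1)$. By \eqref{int},
\begin{equation}\label{below}
\phi+\tfrac1{2\sigma}\sd^2(x,\cdot)\ge\phi(\sS_1x)\quad\text{for every }x\in\Dom.
\end{equation}
So $\omega_\sigma(u_0)<\infty$, and the rate follows from Lemma \ref{le:disc} and \eqref{logerr} with $m=\lfloor\sigma/(2\tau)\rfloor$.

For existence we use Ekeland's principle \cite{Ek}: if $\Phi$ is bounded below and has complete sublevels, $\Phi(x')<\infty$ and $\kappa>0$, then there is $y$ with $\Phi(y)\le\Phi(x')$ and $\Phi(y)\le\Phi+\kappa\,\sd(y,\cdot)$ on $X$. For $\tau\le\sigma$, the functional $\Phi$ of \eqref{scheme} is bounded below by \eqref{below}. Its sublevels are closed subsets of sublevels of $\phi$, hence complete.

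If $x$ minimizes $\Phi$, take $y=x$. Otherwise pick $x'$ with $\Phi(x')<\Phi(x)$. The closed set $\{\Phi\le\Phi(x')\}$ has distance $\delta>0$ from $x$, and the principle with $\kappa=\eta\delta/2$ gives a point $y$ satisfying \eqref{scheme}.
\end{proof}

\appendix
\section{Appendix: integration of Dini inequalities}

We include the proof of the following classical fact, where $\Dp f(t):=\limsup_{h\downarrow0}\big(f(t+h)-f(t)\big)/h$.

\begin{lemma}\label{le:dini}
If $f,\psi:[a,b]\to\mathbb R$ are continuous and $\Dp f\le\psi$ in $(a,b)$, then $f(b)-f(a)\le\int_a^b\psi$.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $F(t):=f(t)-\int_a^t\psi-\eps t$ satisfies $\Dp F<0$ in $(a,b)$. For $a'\in(a,b)$, its minimum on $[a',b]$ can therefore be attained only at $b$. Thus $F(b)\le F(a')$, and we let $a'\downarrow a$ and $\eps\downarrow0$.
\end{proof}

\end{document}
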